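# Sorting by transpositions: no approximation scheme, and a diameter below 2n/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the transposition distance is NP-hard to approximate within some constant factor, answering a question of Bulteau, Fertin and Rusu. We also prove that every permutation of n elements can be sorted with (7/11+o(1))n transpositions. This is the first improvement on the coefficient 2/3 obtained by Eriksson et al. in 2001. Finally, we show that almost all permutations have distance (1/2+o(1))n.

## 1. Introduction

A *transposition* exchanges two adjacent blocks of a permutation. For $p\in S_n$, let $d$ be the least number of transpositions that sort $p$. The *transposition diameter* $TD(n)$ is the maximum of $d$ over $S_n$. Let $B\le n+1$ be the number of breakpoints of $p$, and let $\Lambda=(n+1-c_{\rm odd})/2\le B/2$ be the lower bound of Bafna and Pevzner [1]. Both are defined in Section 2.

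**Previous results on complexity.** Bulteau, Fertin and Rusu [2] proved that computing $d$ is NP-hard, and asked whether there is a polynomial-time approximation scheme (PTAS). Their reduction has an additive gap of 1. The best approximation ratio is 11/8 [4, 10]. Silva, Kowada and Walter [11] showed that comparison with $\Lambda$ cannot give a better ratio, which leaves the PTAS question open.

**Previous results on the diameter.** Eriksson, Eriksson, Karlander, Svensson and Wästlund [5] proved $TD(n)\le\lfloor(2n-2)/3\rfloor$ for $n\ge9$. In 2026 this was lowered by 1 for $n\equiv1\pmod 3$, $n\ge16$ [12]. The best lower bound is $\lfloor(n+1)/2\rfloor+1$, for $n\ge 12$ [4, 9]; see also [3].

We prove three new results.

**Theorem 1.** *There is $\varepsilon_0>0$ such that it is NP-hard to distinguish $d=\Lambda$ from $d\ge(1+\varepsilon_0)\Lambda$, even when the cycle graph has only 3-cycles. Hence sorting by transpositions has no PTAS unless P = NP.*

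**Theorem 2.** *For every $\varepsilon>0$ there is a constant $C$ such that every permutation satisfies*
$$d\le \frac{3B+8\Lambda}{11}+\varepsilon B+C.$$
*In particular, $TD(n)\le(7/11+o(1))\,n$.*

**Theorem 3.** *For uniformly random $p\in S_n$, the ratio $d/n$ tends to $1/2$ in probability.*

The main tool for Theorems 2 and 3 is a relaxation. We let the permutation break into $o(n)$ circular pieces, and we perform linearly many moves in each of a bounded number of rounds. Section 4 shows that genuine transpositions can simulate such a schedule at an extra cost of $o(n)$.

We do not determine $TD(n)$ asymptotically, and we do not improve the ratio 11/8. The constant $C$ comes from Ramsey's theorem, so the diameter bound is an improvement only for large $n$.

## 2. Preliminaries

We use the standard algebraic formulation (see [10]). Products are composed from right to left. A permutation $\alpha$ of an $m$-element set $V$ is viewed as a set of *arrows* $v\to\alpha(v)$. Write $\operatorname{cyc}\alpha$ for its number of cycles, and $\operatorname{ham}(\alpha,\beta)$ for the number of points where $\alpha$ and $\beta$ differ. A *tour* is an $m$-cycle.

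A 3-cycle $\tau=(u\ v\ w)$ divides a tour $\rho$ into three *arcs*. The length of an arc is its number of arrows. Call $\tau$ *positive* if $u,v,w$ occur in this cyclic order in $\rho$, and *negative* otherwise. In the positive case,
$$\rho=(u\,U\,v\,U'\,w\,U'')\quad\Longrightarrow\quad\rho\tau=(u\,U'\,w\,U\,v\,U'').\tag{1}$$
In the negative case each arc closes into a separate cycle of $\rho\tau$.

A *move* is right multiplication by a positive 3-cycle. Let $d(\pi,\iota)$ be the resulting distance between tours. The transposition distance of $p$ is $d(\pi,\iota)$ for $\pi=(0\ p_1\cdots p_n)$ and $\iota=(0\ 1\cdots n)$, so $m=n+1$. Every pair of tours has this form after relabelling.

For a pair $(\pi,\iota)$ put
$$\sigma=\pi^{-1}\iota,\qquad B=\operatorname{ham}(\pi,\iota),\qquad \Lambda=\sum_{\text{cycles }\gamma\text{ of }\sigma}\lfloor|\gamma|/2\rfloor .$$
The cycles of $\sigma$ are those of the cycle graph. Replacing $\pi$ by $\pi\theta$ replaces $\sigma$ by $\theta^{-1}\sigma$. Changing a permutation in $h$ places multiplies it by at most $h$ 2-cycles. So it changes each of $\operatorname{cyc}$, $B$ and $\Lambda$ by at most $h$.

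Suppose $\theta$ moves only points of a set $A$, and let $\rho_A$ be the tour induced on $A$ by a tour $\rho$. Cutting $\rho$ after each point of $A$ gives blocks that stay intact in $\rho\theta$. Hence, if $\rho_A\theta$ is a tour on $A$, then $\rho\theta$ is a tour and
$$d(\rho,\rho\theta)\le d(\rho_A,\rho_A\theta).\tag{2}$$

We use the following published results.

* **(A)** $\Lambda\le d\le 11\lfloor\Lambda/8\rfloor+\lfloor3(\Lambda\bmod8)/2\rfloor$. The lower bound is from [1]. The upper bound is computer-assisted; see [4] and [10, Theorem 36]. In particular $d\le 11\Lambda/8+1$ and $d\le B$.
* **(B)** For $n\ge3$ the reverse permutation has distance $\lfloor n/2\rfloor+1$ [9]. Also $TD(9)=5$ [5].
* **(C)** Consider CNF formulas in which every clause has three distinct variables and every variable occurs in five clauses. For some $\eta_0>0$, it is NP-hard to distinguish satisfiable formulas from those in which every assignment violates at least an $\eta_0$ fraction of the clauses [6].

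## 3. Proof of Theorem 1

### Construction

We define a cyclic word $\pi$ whose letters are partitioned into 3-cycles, called *triples*. We let $\sigma$ be their product and put $\iota=\pi\sigma$.

The word is a concatenation of gates, in any order. Gates are joined by *wires*, which are modelled on the variables of [2]. A wire consists of two triples, a *carrier* $(x\ y\ z)$ and a *key* $(a\ b\ c)$. The letters $x,y,b$ lie in the gate that the wire leaves. The letters $a,z,c$ lie in the gate that it enters.

Inside a gate, letters of input wires are unprimed and letters of output wires are primed. For output $j$ write $X_j=x'_jb'_j$ and $Y_j=y'_j$. Each gate other than OR also has a private triple $(p\ q\ r)$.

| Gate | Inputs, outputs | Word |
|---|---|---|
| BUF | 1, 1 | $a\;Y\,q\,z\,p\;c\;X\,r$ |
| OR$_{k,l}$ | $k$, $l$ | $a_1\cdots a_k\;Y_1\cdots Y_l\;z_1\cdots z_k\;X_l\cdots X_1\;c_k\cdots c_1$ |
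| AND | 2, 1 | $a_1\,Y\,r\,X\,z_1\,q\,z_2\,p\,c_2\,c_1\,a_2$ |
| VAR | 1, 2 | $a\,p\,Y_1\,X_2\,q\,Y_2\,z\,X_1\,r\,c$ |

Take a formula as in (C), with $N$ clauses.

* Each variable $v$ has a VAR gate, whose two outputs stand for $v$ and $\neg v$.
* Each of these outputs feeds an OR$_{1,l}$ gate, which distributes it to the $l\ge0$ clauses containing that literal.
* Each clause is an OR$_{3,3}$ gate, with one output for each of its variables.
* The five clause outputs for $v$ are combined by a tree of four AND gates. The result is the input of the VAR gate of $v$.

Every connection just described consists of two wires with a BUF gate between them.

Each variable accounts for $2+5+5+3+1=16$ connections, with five triples each, and for five further private triples. Thus every triple belongs to one variable, each variable has 85 triples, and there are $\Lambda=51N$ triples in all.

### A satisfying assignment gives $d=\Lambda$

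We perform every triple once, as a move, and erase its letters when we do. By (1), a triple $(u\ v\ w)$ acts by
$$u\,U\,v\,U'\,w\ \longrightarrow\ U'U .$$
Two special cases will be used.

* If $uv$ is a factor, performing the triple just *deletes* its three letters.
* If a carrier has a factor $xUy$ with $z\notin U$, performing it removes this factor and replaces $z$ by $U$. We say that the wire *fires*.

Normally $U=b$ when a wire fires, so an input arrives by turning $z$ into $b$.

**BUF.** After the input arrives, its key gives $pYqXr$. The private triple then gives $XY$, and the output fires. If one extra letter arrives just after $b$, the same moves work and leave that letter at the start of the gate.

**AND.** After both inputs arrive, key 1 gives $q\,b_2\,p\,c_2\,Y\,r\,X\,a_2$. Key 2 gives $qYrXp$. The private triple gives $XY$, and the output fires.

**OR.** Suppose input $i$ has arrived. Its key creates the factor
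$$X_l\cdots X_1\,c_k\cdots c_{i+1}\,a_{i+1}\cdots a_k\,Y_1\cdots Y_l .$$
Delete keys $i+1,\dots,k$ in this order, then fire outputs $1,\dots,l$. If a deleted key belongs to a wire that has not fired, its letter $b$ disappears from the preceding BUF. That gate works as before and delivers the empty word.

Once all inputs have arrived, the OR gate is $a_1\cdots a_{i-1}b_1\cdots b_{i-1}c_{i-1}\cdots c_1$. Delete keys $i-1,\dots,1$.

**VAR.** Either output can fire at once, and the other can fire after the input arrives.

* To start with output 1, perform the private triple. This gives $aY_2zX_1Y_1X_2c$, and firing leaves $aY_2zX_2c$. After the input arrives, its key gives $X_2Y_2$.
* To start with output 2, fire it immediately. It carries the extra letter $q$ to the next BUF and leaves $apY_1zX_1rc$. After the input arrives, its key gives $X_1\,r\,p\,Y_1$. Deleting the private triple gives $X_1Y_1$.

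Now fire the VAR outputs given by a satisfying assignment. Every clause receives an input and fires its outputs. All AND gates then fire, followed by the remaining VAR outputs, and all remaining inputs arrive. Every triple gets performed. So $\iota$ is a tour and $d=\Lambda$.

If $\iota$ is not a tour, the formula is therefore unsatisfiable. In that case the reduction outputs $[5\,4\,3\,2\,1]$, which has two 3-cycles, $\Lambda=2$ and $d=3$.

### A short sorting gives a good assignment

Consider a sorting with $\Lambda+k$ moves. Call a triple *clean* if exactly one move involves any of its letters, and this move is the triple itself.

**Claim.** *At most $2k$ triples are unclean.*

Join two triples when a move involves both. Consider a component with $j$ triples. Its moves multiply to the product of these triples, and they generate a transitive group on its $3j$ letters.

Write each move as two 2-cycles and multiply them in order, starting from the identity. By transitivity, at least $3j-1$ factors merge two cycles. The product has $j$ cycles, so at least $j-1$ factors split a cycle. Hence there are at least $2j-1$ moves.

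A component consisting of one unclean triple has at least two moves. So every component other than a clean triple has at least $3j/2$ moves. This proves the claim.

Order the clean triples by the times at which they are performed.

**Blocking rule.** *Let $u$ be a letter of a clean triple $\tau$. Suppose $\pi$ has a factor $\tau(u)\,W\,u$, where all letters of $W$ belong to other clean triples. Then one of those triples precedes $\tau$.*

Otherwise, just after $\tau$ is performed, the current tour would contain the proper cycle $(W\,u)$.

Suppose that all triples of a gate and of its adjacent BUF gates are clean. The following constraints then hold.

**BUF.** *The input carrier precedes the input key and the output carrier.* The factors $aYqzpc$, $Yqzpcx'$ and $qzp$ block the input key, the output carrier and the private triple respectively. Apply the rule to the earliest of these three.

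Consequently, on any wire leaving a gate other than BUF, the carrier precedes the key.

**OR.** *Some input carrier precedes all output carriers.* Apply the rule to the factor $y'_j\cdots x'_j$ of the earliest output carrier.

**AND.** *Both input carriers precede the output carrier.* By the factor $y'rx'$, the private triple precedes the output carrier, and hence also the output key. By the factors $r\,x'b'z_1\,q$ and $q\,z_2\,p$, both input carriers precede the private triple.

**VAR.** *The input carrier precedes at least one output carrier.* The word has factors $y'_1x'_2$ and $y'_2zx'_1$. If both output carriers came first, the current tour would contain the cycle $(x'_1\ x'_2\ z)$.

Call a variable clean if all its triples are clean. Give it the truth value of its earlier VAR output, and give the other variables arbitrary values.

Consider a clause with three clean variables, and its earliest input. That input precedes all outputs of the clause. It therefore precedes the input of the VAR gate it came from. So the VAR output feeding it precedes that gate's input, which in turn precedes the other VAR output. The literal is thus true.

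At most $2k$ variables are unclean, so at most $10k$ clauses are violated. In the negative case of (C), this gives $k\ge\eta_0N/10=\eta_0\Lambda/510$. ∎

## 4. Performing many 3-cycles at once

Call a 3-cycle *$\ell$-spread* in a tour if all three of its arcs have length at least $\ell$. It may be positive or negative.

**Lemma 4.** *For $\eta>0$ and an integer $M\ge1$ there is $\ell$ with the following property. Let $\rho$ be a tour, and take at least $\eta m$ disjoint $\ell$-spread 3-cycles. Then there are a product $\theta$ of $2M$ of them and a tour $\rho'$ such that*
$$\operatorname{ham}(\rho',\rho\theta)\le6,\qquad d(\rho,\rho')\le2M+6 .$$

*Proof.* Number the arrows $0,\dots,m-1$ along $\rho$. For a member whose shortest arc has length in $[2^j,2^{j+1})$, mark the arrows numbered by multiples of $2^j$. Each of its arcs contains a mark, and the shortest contains at most three.

Record the first mark in the shortest arc, the mark before it, and the first mark after that arc. These lie in three different arcs. The number of possible records is at most
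$$\sum_{2^j>\ell/2}6m/2^j\le24m/\ell .$$
So at least $\eta\ell/24$ members have the same record. Its three arrows cut $\rho$ into blocks $X,Y,Z$, each containing one point of each of these members.

After exchanging the names $Y,Z$ if necessary, at least half of these members have the form $(x_i\ y_i\ z_i)$ with $x_i\in X$, $y_i\in Y$, $z_i\in Z$. Apply the Erdős–Szekeres theorem twice. For large $\ell$ we obtain $2M$ members for which each of the sequences $(x_i),(y_i),(z_i)$ is monotone in its block.

Suppose two of the sequences run in opposite directions. Arrange the blocks as $XYZ$, so that all chosen members are positive. Any two blocks are cyclically adjacent, so some member has an arc containing no point of the other members. Performing it preserves the cyclic order of their points. Repeat until all have been performed.

Suppose instead that all three run in the same direction. Cut each block after its $M$-th chosen point, and arrange the pieces as $X_1X_2Y_1Z_2Z_1Y_2$. The indices of the chosen points now read $WWW$ for a word $W$. There are $M$ positive and $M$ negative members. Performing a positive member preserves the form $WWW$ and changes the sign of every other member. So all can be performed, alternating between the two halves.

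In both cases the initial rearrangement changes at most six arrows, so it costs at most six moves. ∎

From now on we consider sequences of instances with $m\to\infty$. "Fixed" and "bounded" mean independent of $m$.

For every permutation $\alpha$ choose a tour $\bar\alpha$ with $\operatorname{ham}(\alpha,\bar\alpha)\le\operatorname{cyc}\alpha$, taking $\bar\alpha=\alpha$ for tours. Put $D(\alpha,\beta)=d(\bar\alpha,\bar\beta)$. This function is symmetric and satisfies the triangle inequality. Also,
$$D(\alpha,\beta)\le\operatorname{ham}(\alpha,\beta)+\operatorname{cyc}\alpha+\operatorname{cyc}\beta.\tag{3}$$
For a family $F$ of disjoint 3-cycles, write $\theta_F$ for its product.

**Lemma 5.** *If $K=\max_{F'\subseteq F}\operatorname{cyc}(\alpha\theta_{F'})$ is $o(m)$, then $D(\alpha,\alpha\theta_F)\le|F|+o(m)$.*

*Proof.* Fix $\eta$ and $M$, and take $\ell$ from Lemma 4. We maintain a tour $\rho$, a set $F'$ of used members, and the error $h=\operatorname{ham}(\rho,\alpha\theta_{F'})$. Start with $\rho=\bar\alpha$ and $F'=\emptyset$. Repeatedly apply the first available rule.

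1. If $h>3K$, go to the tour $\overline{\alpha\theta_{F'}}$. The cost is at most $h+K\le2(h-K)$, which is at most twice the decrease in $h$.
2. If an unused member is positive, perform it. This preserves $h$.
3. If at least $\eta m$ unused members are $\ell$-spread, apply Lemma 4. This uses $2M$ members, costs at most $2M+6$, and increases $h$ by at most 6.

Rule 3 is applied at most $m/M$ times. So the total cost is at most $|F|+18m/M+2K$.

When no rule applies, all unused members are negative. Suppose $s$ of them have an arc shorter than $\ell$, and choose one such arc for each. Each chosen arc meets fewer than $\ell$ other members. Hence there is a subfamily of at least $s/(2\ell)$ members, none of which meets the chosen arc of another.

Multiplying $\rho$ by this subfamily closes each of its chosen arcs into a separate cycle. The result has at most $K+h\le4K$ cycles, so $s\le8\ell K$.

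Thus at most $\eta m+o(m)$ members are unused. We can reach $\overline{\alpha\theta_F}$ with $3\eta m+o(m)$ further moves. Since $\eta$ and $M$ are arbitrary, the lemma follows. ∎

## 5. Random links and the proof of Theorem 3

Let $G$ be a graph on $V$ of bounded degree. Let $\nu$ be an injection from a subset of $V$ to $V$, and call its arrows *jumps*. A *jump walk* may use edges of $G$ in either direction and jumps in the forward direction. It must use at least one jump.

Call $\nu$ *generic* if, for each fixed $r$, only $o(m)$ points lie on closed jump walks of length at most $r$. An arrow $v\to w$ is a *link* if there is a jump walk of bounded length from $v$ to $w$. In each application one bound serves for all the links considered.

For generic $\nu$ we have the following uniform estimate.

> **(L)** A family of disjoint directed cycles, each made of edges of $G$ and at least one link, has size $o(m)$.

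Indeed, for fixed $s$, the cycles with at most $s$ points lie on closed jump walks of bounded length. There are at most $m/s$ other cycles.

**Lemma 6.** *Let $\nu$ be random. Suppose that, for each fixed $s$, any $s$ prescribed distinct jumps are all present with probability $O(m^{-s})$. Then $\nu$ is generic on a set of outcomes of probability $1-o(1)$.*

*Proof.* Fix $r$, and let $N_r$ count the points on closed jump walks of length at most $r$. Each such walk contains a closed jump walk that repeats no jump. A walk of the latter kind with $s$ jumps is determined by the heads of its jumps and the walks in $G$ between them. There are $O(m^s)$ choices, each present with probability $O(m^{-s})$. Since all degrees are bounded, $\mathbb E N_r=O(1)$.

Let $r=r(m)$ tend to infinity so slowly that $\mathbb E N_r\le m^{1/4}$. Then $N_r\le\sqrt m$ with probability $1-o(1)$. ∎

**Lemma 7.** *Let $\nu$ be generic, and let $\rho$ be a tour whose arrows are edges of $G$. Suppose every arrow of a permutation $\alpha$ that is not in $\rho$ is a link. Then*
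$$D(\rho,\alpha)\le\tfrac12\operatorname{ham}(\rho,\alpha)+o(m).$$

*Proof.* Let $P$ be the set of points moved by $\theta=\rho^{-1}\alpha$. Every arrow of $\theta$ on $P$ is a link. By (L), $\theta$ has $o(m)$ cycles on $P$.

Fix $k$. Divide each of these cycles into segments of $2k+1$ points and a remainder of at most $2k$ points. For $0\le j\le k$, let $Q_j$ consist of the remainders and the first $2j+1$ points of every segment. Then $|Q_0|\le m/k+o(m)$ and $Q_k=P$.

For $Q_0\subseteq Q\subseteq P$, let $\theta[Q]$ be the permutation induced by $\theta$ on $Q$, extended by the identity. It sends each $v\in Q$ to $\theta^s(v)$ for some $1\le s\le2k+1$. So $\rho\,\theta[Q]$ consists of links and arrows of $\rho$. A cycle without a link would be $\rho$ itself. By (L), all these permutations have $o(m)$ cycles.

Inserting two new points $u,w$ after a point $v$ in a cycle is right multiplication by $(v\ u\ w)$. So we pass from $\theta[Q_j]$ to $\theta[Q_{j+1}]$ by disjoint 3-cycles, one per segment, and every subproduct gives some $\theta[Q]$. Inequality (3) and $k$ applications of Lemma 5 give
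$$D(\rho,\alpha)\le m/k+|P|/2+o(m).$$
Since $k$ is arbitrary, the lemma follows. ∎

**Proof of Theorem 3.** Let $G$ be the cycle $\iota$, and let $\nu=\pi$ be a uniformly random tour. Any $s$ prescribed arrows are present with probability at most $1/((m-1)\cdots(m-s))$. So Lemma 6 applies, and Lemma 7 gives $d\le m/2+o(m)$ with probability $1-o(1)$.

Every arrow of $\sigma^{-1}=\iota^{-1}\pi$ is a link. On the same event, (L) gives $\operatorname{cyc}\sigma=o(m)$. Hence $d\ge\Lambda\ge m/2-o(m)$. ∎

## 6. Sorting unoriented cycles

Distributions of the following kind are known [7, 8]. We include a short proof.

**Lemma 8.** *For every $L$ and $\delta>0$ there is a finitely supported random sequence $t_1<\dots<t_L$ of positive integers with two properties.*

1. *For subsets $S,S'\subseteq\{1,\dots,L\}$ of equal size, the laws of $t_S=\{t_i:i\in S\}$ and $t_{S'}$ are within $\delta$ in total variation.*
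2. *For two independent copies, the intervals $[t_1,t_L]$ are disjoint with probability at least $1-\delta$.*

*Proof.* For an increasing sequence $t$ in $\{1,\dots,R\}$, consider the vector $(\mathbf 1_{t_S}-\mathbf 1_{t_{S'}})_{S,S'}$, where $\mathbf 1$ denotes a point mass. For property 1, it suffices to find a convex combination of these vectors with $\ell^1$-norm less than $\delta$.

If there is none, separation gives functions $f_{S,S'}$ with values in $[-1,1]$ such that
$$\sum_{S,S'}\bigl(f_{S,S'}(t_S)-f_{S,S'}(t_{S'})\bigr)\ge\delta\quad\text{for every }t.$$
Colour subsets of size at most $L$ by the values of these functions, rounded down to multiples of $\delta4^{-L}$. The number of colours does not depend on $R$. For large $R$, Ramsey's theorem gives a sequence $t$ whose subsets of each size all have the same colour. Its sum is less than $\delta$, a contradiction.

Finally, add to all terms one independent shift, uniform on a sufficiently long interval. This gives property 2 and preserves property 1. ∎

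Suppose $\sigma$ has no fixed points. A *step* is an arrow $v\to\sigma(v)$. Its *length* is the number of arrows of $\pi$ from $\sigma(v)$ to $v$, so it measures how far the step moves backwards.

Fix $\ell$, and call a step *long* if its length is at least $\ell$. A cycle of $\sigma$ is *unoriented* if it sends each of its points to the preceding point of that cycle along $\pi$. Call it *tame* if it is unoriented and has at most two long steps.

**Proposition 9.** *Suppose $\sigma$ has no fixed points. Let $s$ be the total number of long steps in cycles that are not tame. Then*
$$d(\pi,\iota)\le\tfrac12(m+\operatorname{cyc}\sigma+s)+o(m).$$

The proof sweeps through short pieces of $\pi$, each on its own clock. Paths of $\sigma$ that are swept at the same times are paired, so that one move advances two paths.

*Proof.* Fix a large $L$ and put $\delta=L^{-2}$. Constants in $O(\cdot)$ may depend on $\ell$ but not on $L$. Terms $o(m)$ may depend on both.

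**Step 1: strands.** Cut $\pi$ into $\lceil m/L\rceil$ *chunks* of at most $L$ consecutive points. Call a step *exceptional* if

* it starts or ends at the first or last point of a chunk, or
* it is not long and does not move backwards within one chunk.

There are $O(m/L)$ exceptional steps.

A tame cycle with no exceptional step is *regular*. It meets at most two chunks. Its intersections with these chunks are its *strands*. In every other cycle, delete the long and exceptional steps and call the remaining paths strands. There are at most $s+O(m/L)$ strands of this second kind.

Every strand is a path of $\sigma$ moving backwards inside one chunk. Each end point of a chunk is a strand by itself.

**Step 2: times and windows.** Independently for each chunk, draw a sequence from Lemma 8 and toss a fair coin. Give the points of the chunk the times $t_1,t_2,\dots$ in order, either along $\pi$ or against it, according to the coin. Write $t(v)\in\{1,\dots,R\}$ for the time of $v$; here $R$ is bounded.

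Call the chunk *rising* if times increase against $\pi$, and hence along its strands. Otherwise call it *falling*.

A *window* is a path of $\sigma$ with a distinguished *root*, such that times strictly increase away from the root in both directions. The points after the root form its *front arm*. Those before it form its *rear arm*. Either arm may be empty.

Each strand is a window, rooted at its earliest point. If a regular cycle has two strands, and all times of one precede all times of the other, we join them into a single window. The later strand is placed after the earlier one if the later strand's chunk is rising, and before it otherwise. Both placements give paths of $\sigma$, because the two strands make up a cycle.

In every window, the front arm consists of the non-root points in rising chunks. The rear arm consists of those in falling chunks. The *signature* of an arm is its set of times. Let $N^+(S)$ and $N^-(S)$ count the front and rear arms with signature $S$.

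Consider a regular cycle, or a single strand of another cycle. Its signatures are determined by the directions and time sets of its strands. Reversing the directions while keeping the time sets exchanges front and rear signatures. By Lemma 8, this operation changes the joint law by at most $2\delta$ in total variation. Therefore
$$\sum_S\bigl|\mathbb E N^+(S)-\mathbb E N^-(S)\bigr|=O(\delta m).$$

Each chunk affects each count by $O(L)$. By the Efron–Stein inequality, each count has variance $O(Lm)$. There are boundedly many signatures, so
$$\mathbb E\sum_S|N^+(S)-N^-(S)|=O(\delta m)+o(m).$$
The expected number of two-strand regular cycles left unjoined is at most $\delta m$. For large $m$ we can therefore fix an outcome in which the sum above is $O(\delta m)$ and the number $J$ of windows satisfies
$$J\le\operatorname{cyc}\sigma+s+O(m/L).\tag{4}$$

**Step 3: pairing the arms.** Put the empty arms of the one-point windows at chunk ends into a *spare class*. For each signature, take equally many of the remaining front and rear arms, as many as possible. They form a *matched class* if there are at least $\delta m/2^R$ of each kind. All other arms join the spare class.

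Every class has equally many front and rear arms, and its size is at least a fixed positive multiple of $m$. Since an arm has at most $2L$ points, the spare arms contain $O(L\delta m)=O(m/L)$ points.

In each class, independently choose a uniformly random bijection from front arms to rear arms. This defines a permutation $\nu$ of the windows, which we also regard as a permutation of their roots. Let $G$ consist of the arrows of $\pi$ and $\iota$. By Lemma 6 we may fix $\nu$ to be generic.

**Step 4: intermediate states have few cycles.** Choose in every window an *active* subpath containing the root. Define a permutation $\theta$ as follows.

* It fixes inactive points.
* It follows $\sigma$ along each active subpath.
* It sends the last active point of a window $W$ to the first active point of $\nu(W)$.

Correspondingly, $\pi\theta$ has three kinds of arrows: *old* arrows $v\to\pi(v)$, *finished* arrows $v\to\iota(v)$, and one further arrow per window. These further arrows are links, because windows have bounded size and each step is a walk of two edges in $G$.

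A *state at time $t$* is such a permutation $\pi\theta$ in which all points of time less than $t$ are active, and all non-root points of time greater than $t$ are inactive. In such a state:

* an old arrow from $v$ has $t(v)\ge t$;
* a finished arrow from $v$ has $t(v)\le t$ and $t(\sigma v)\le t$.

The second statement also holds when one of the two points is a root, since the root is the earliest point of its window.

We claim that every cycle containing an old arrow contains a link. Take its old arrow $v\to\pi(v)$ with $t(v)$ greatest. The point $v$ is not a root, so it is not an end point of its chunk.

If the chunk is falling, then $u=\pi(v)$ has $t(u)>t(v)\ge t$. The arrow leaving $u$ is not finished, and by maximality it is not old.

If the chunk is rising, then $u=\pi^{-1}(v)$ has $t(u)>t(v)\ge t$. The arrow entering $v=\pi(u)$ comes from $\theta^{-1}(u)$. It is not finished, as this would require $t(u)\le t$. It is not old, as it would then start at $u$.

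This proves the claim. A cycle made only of finished arrows would be $\iota$ itself. So (L) shows that all states have $o(m)$ cycles, uniformly.

**Step 5: counting moves.** Initially only the roots are active. By Lemma 7, the $D$-distance from $\pi$ to this state is at most $J/2+o(m)$.

For $t=1,\dots,R$, activate the non-root points of time $t$. Suppose the front arm of $W$ lies in a matched class and has a point $u$ of time $t$. Then the rear arm of $\nu(W)$ has a point $w$ of time $t$. If $v$ is the last active point of $W$, activating both $u$ and $w$ replaces $\theta$ by $\theta\,(v\ u\ w)$.

For a given $t$ these 3-cycles are disjoint, and every subproduct gives a state at time $t$. By Lemma 5, they cost one move each, plus $o(m)$.

Activating a point of a spare arm changes at most two arrows. We activate all such points of time $t$ together and use (3). Summed over the boundedly many times, all activations cost at most $(m-J)/2+O(m/L)+o(m)$.

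At the end all points are active, and the state differs from $\iota$ in at most $J$ links. By Lemma 7, its $D$-distance from $\iota$ is at most $J/2+o(m)$. Altogether,
$$d(\pi,\iota)\le(m+J)/2+O(m/L)+o(m).$$
Apply (4) and let $L$ tend to infinity. ∎

## 7. Proof of Theorem 2

Put $\Psi=(3B+8\Lambda)/11$ and fix $\varepsilon>0$. Suppose that the *excess* $d-\Psi-\varepsilon B$ is unbounded above. Then there are pairs $(\pi,\iota)$ with $B\to\infty$ whose excess is positive and larger than that of every pair with smaller $B$. By (2) we may restrict to the points moved by $\sigma$, so that $m=B$.

For these pairs, the triangle inequality gives the following.

> **(∗)** It is impossible to replace $\pi$ by a tour $\rho$ so that $B$ decreases and $\Psi+\varepsilon B$ decreases by at least $d(\pi,\rho)$.

In particular, no move decreases both $B$ and $\Lambda$. Put $\eta=\varepsilon/4$, fix an integer $M\ge3+6/\varepsilon$, and take $\ell$ from Lemma 4. We show that the quantity $s$ in Proposition 9 is at most $16\eta m$.

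**Step 1: all cycles have odd length.** We use a standard move (see [12]). Since $\sigma$ is an even permutation, a cycle of even length implies a second one. Take a point $u$ of the second cycle. Let $v$ be the first point of the first cycle after $u$ along $\pi$. Then $(v\ \ \sigma v\ \ u)$ is positive. It replaces the two cycles by a fixed point and an odd cycle, contradicting (∗).

**Step 2: cuts.** A *cut* is a 3-cycle $(v\ \ \sigma^av\ \ \sigma^{a+b}v)$, where $a,b$ are odd, $\min(a,b)=1$, and $a+b$ is less than the length of the cycle of $v$. Its *interval* is $v,\sigma v,\dots,\sigma^{a+b}v$.

Multiplying $\pi$ by a cut splits off cycles of lengths $a$ and $b$ from its interval. So $j$ cuts with disjoint intervals lower $\Lambda$ by $j$ and lower $B$ by at least $j$. By (∗), no cut is positive. Moreover:

> **(∗∗)** Any family of $\ell$-spread cuts with disjoint intervals has fewer than $\eta m$ members.

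Otherwise Lemma 4 would give a tour within distance $2M+6$ at which both $B$ and $\Lambda$ are lower by at least $2M-6$. Since $(1+\varepsilon)(2M-6)\ge2M+6$, this contradicts (∗).

**Step 3: cycles with no positive cut.** Let $(v_0\ v_1\cdots v_{k-1})$ be a cycle of $\sigma$, with indices modulo the odd number $k$. Say that the step from $v_i$ *passes over* $u$ if $u$ lies strictly between $v_{i+1}$ and $v_i$ along $\pi$. Equivalently, $(v_i\ v_{i+1}\ u)$ is positive.

Since no cut is positive, this step can pass over $v_{i+j}$, for $2\le j<k$, only when $j$ is odd. In particular, it never passes over two consecutive points of the cycle.

Number the positions of these $k$ points along $\pi$ modulo $k$. Say that $\sigma$ sends position $x$ to $x-w(x)$, where $1\le w(x)<k$. If $w(x-1)<w(x)$, injectivity gives $w(x-1)\le w(x)-2$. The step from $x$ then passes over both $x-1$ and its image, which is impossible. Thus $w(x-1)\ge w(x)$ for all $x$, and $w$ is constant.

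If $w=1$, the cycle is unoriented. Suppose $w\ge2$. Let $v_{-e}$, with $0<e<k$, be the point one position before $v_0$. The point $j$ positions before $v_0$ is then $v_{-je}$.

For $1\le j<w$ the residue $-je\bmod k$ is odd, and for $j=w$ it is 1. The case $j=1$ shows that $e$ is even. Successive residues differ by $-e$ or by $k-e$, and parity excludes the latter. Hence $k=we+1$.

Put $v_0$ at position 0. For $1\le i\le e$, the points $v_i$ and $v_{e+i}$ are at positions $w(e-i)+1$ and $w(e-i)+2$. So the tour induced on $A=\{v_0,\dots,v_{2e}\}$ is
$$\pi_A=(v_0\ v_e\ v_{2e}\ v_{e-1}\ v_{2e-1}\cdots v_1\ v_{e+1}).$$
It adds $e$ to the index modulo $2e+1$. Thus $\theta=(v_0\ v_1\cdots v_{2e})$ equals $\pi_A^{-2}$, and $\pi_A\theta=\pi_A^{-1}$.

By (2) and (B), $\pi\theta$ is a tour within distance $e+1$ of $\pi$. Passing to it lowers $B$ by at least $2e$ and lowers $\Lambda$ by $e$. So it lowers $\Psi$ by at least $14e/11$. For $e\ge4$ this contradicts (∗).

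Therefore every cycle is unoriented or has $e=2$. Call cycles of the latter kind *stars*.

**Step 4: stars contain fewer than $9\eta m$ points.** A star has length at least 5. If the claim fails, the stars contain at least $\eta m$ disjoint paths of five points. Take one such path $v_0,\dots,v_4$ and put $\theta=(v_0\cdots v_4)$. Its points occur along $\pi$ in the order $v_0,v_2,v_4,v_1,v_3$, and they divide $\pi$ into five arcs.

Suppose three arcs are shorter than $\ell$. For large $m$, another of the chosen paths avoids these arcs. Let $\theta'$ be its 5-cycle. Its points lie in at most two of the five blocks rearranged by $\theta$, so their cyclic order is the same in $\pi\theta$ as in $\pi$.

Hence $\pi\theta\theta'$ is a tour. By (2) it is within distance $TD(9)=5$ of $\pi$. But passing to it lowers $\Psi$ by at least $56/11>5$, contradicting (∗).

So at least three arcs have length at least $\ell$. Number the arcs cyclically modulo 5. After a shift, three such arcs are numbered either $\{-1,0,1\}$ or $\{-2,0,2\}$. In both cases, the two ends of arc 0 and the point opposite it form an $\ell$-spread triple.

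This triple is $(v_i\ v_{i+1}\ v_{i+2})$ for some $i$, with indices modulo 5. Each of these five 3-cycles is a cut whose interval lies in the path. Thus every chosen path contains the interval of a spread cut, contradicting (∗∗).

**Step 5: unoriented cycles that are not tame have fewer than $7\eta m$ long steps.** Consider an unoriented cycle with $h\ge3$ long steps. Deleting them leaves $h$ paths. Points on different paths are at distance at least $\ell$ in both directions along $\pi$.

Any four consecutive paths contain the interval of a spread cut. To see this, let $v$ be the last point of the first path, so that $\sigma v$ begins the second. One of the two points following the second path is $\sigma^jv$ with $j$ even. Take $(v\ \ \sigma v\ \ \sigma^jv)$.

If $h=3$, start so that the third path is a largest one. The same argument works if that path has at least two points. Otherwise the cycle is itself a spread cut.

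So the cycle supplies at least $\max(1,\lfloor h/4\rfloor)\ge h/7$ spread cuts with disjoint intervals. The claim follows from (∗∗).

**Conclusion.** Steps 3–5 give $s\le16\eta m$. All cycles are odd, so $\Lambda=(m-\operatorname{cyc}\sigma)/2$. Proposition 9 and (A) now give
$$d\le B-\Lambda+8\eta m+o(m),\qquad d\le\tfrac{11}{8}\Lambda+1 .$$
Add these inequalities with weights $3/11$ and $8/11$. The result is
$$d\le\Psi+3\eta m+o(m).$$
Since $3\eta<\varepsilon$ and $B=m$, the excess is negative for large $m$. This contradiction proves the first assertion of Theorem 2.

Finally, $\Lambda\le B/2$ gives $\Psi\le7B/11\le7(n+1)/11$. Hence $TD(n)\le(7/11+o(1))n$. ∎
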